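# Anisotropic exponents of all orders in the linear pressure model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay of anisotropy in the linear pressure model, in which a divergence-free vector field is advected by a white-in-time velocity with roughness exponent $\xi$. Arad and Procaccia found that the exponents of its second-order correlation function grow without bound with the angular momentum $\ell$. At higher orders this question has been treated only by expansion in $\xi$. We prove that in three dimensions there is no saturation at any order $n$ and for any $0<\xi<2$. The sector $\ell$ of the stationary $n$-point function, tested on fields supported in a ball of radius $r$, is bounded by $(r/L)^{c_n\ell}$, where $L$ is the forcing scale. The constant $c_n>0$ depends neither on the forcing nor on the viscosity. The exponents of the smoothed structure functions therefore obey $\zeta_n^{(\ell)}\ge c_n\ell-3n/2$. The proof concerns the full forced solution and needs no zero modes. It rotates each sphere around a moving origin by a complex angle proportional to the logarithm of its radius, and shows that the pressure integrals tolerate this deformation.

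## I. INTRODUCTION

A turbulent field stirred anisotropically at a scale $L$ is expected to lose the memory of the stirring directions at scales $r\ll L$. The SO(3) decomposition makes this expectation quantitative [1,2]. The structure function of order $n$ is split into sectors of angular momentum $\ell$, and each sector is assigned an exponent $\zeta_n^{(\ell)}$. If the exponents tend to infinity with $\ell$, only finitely many sectors matter to any given order in $r/L$. The pressure could prevent this, because it couples small scales directly to large ones through the Green function $G(x)=-1/(4\pi|x|)$.

Arad and Procaccia [3] examined this possibility in the linear pressure model. They computed the second-order zero modes numerically for even $\ell\le10$ and found leading exponents close to $\ell-2$. They explained the convergence of the pressure integrals by a window of locality that widens with $\ell$. They also proposed, by analogy with a toy model, that zero modes outside this window belong to the full solution.

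The second order has since been studied in detail. Adzhemyan, Antonov and Runov [4] derived exact transcendental equations for its exponents in any dimension. Arponen [5] solved the forced two-point equation by the Mellin transform. For higher orders, the absence of saturation was obtained by the renormalization group to first order in $\xi$ [4,6], as it had been for the passive scalar [7]. Later calculations of high-order exponents are also first order in $\xi$ [8,9]. We know of no earlier result that excludes saturation in $\ell$ at finite $\xi$ for any $n>2$.

There is a reason for the gap. At order $n$, a typical pressure term has the form

$$
\int dy\,G(x_1-y)\,X(y,x_2,\dots,x_n). \tag{1.1}
$$

For $n=2$, the separation that is integrated over carries all the angular momentum, and the angular integration cancels the first $\ell$ multipoles. For $n>2$, the angular momentum can reside in $x_2,\dots,x_n$. The integral over $y$ then has no such cancellation, however large $\ell$ is. Moreover, the equations no longer reduce to a finite matrix problem in each sector.

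In this paper we prove that the exponents nevertheless grow at least linearly in $\ell$, at every order and for all $0<\xi<2$. The precise statement is Eq. (2.5).

The proof rests on two observations. First, decay like $(r/L)^{c\ell}$ follows if the correlations at scale $r$ can be continued to complex rotation angles of size $c\ln(L/r)$. Second, this large angle can be built up by a small twist at each intermediate scale. Every point is rotated according to its own distance from the origin, so it does not matter which points carry the angular momentum.

Analytic deformation is a classical method in the theory of Schrödinger operators [10,11]. We combine it with the moving frame of Belinicher and L'vov [12], and with an estimate of the advection operator in the spirit of Hakulinen's work on the passive scalar [13].

In Sec. II we define the model, state the result and derive the equations for the correlation functions. Section III introduces the twist on a toy problem. In Sec. IV we apply it to the full model and complete the proof. Section V contains the conclusions. The estimates used along the way are proved in three appendices.

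## II. LINEAR PRESSURE MODEL

### A. The model

The field $v(x,t)$, $x\in\mathbb R^3$, obeys the Stratonovich equation

$$
\partial_tv+w\cdot\nabla v+\nabla p-\kappa\nabla^2v=f,\qquad \nabla\cdot v=0. \tag{2.1}
$$

The fields $w$ and $f$ are independent, centered, Gaussian and white in time. The spatial covariance of $w$ is that of Kraichnan [14],

$$
\int_{|q|>m}dq\,|q|^{-3-\xi}P(q)\,e^{iq\cdot(x-x')},\qquad P(q)=1-\hat q\hat q^{T}. \tag{2.2}
$$

We also write $P$ for the projector on divergence-free fields. The cutoff $m$ will be sent to zero, which gives the pure power-law increments used in Ref. [3].

The forcing has covariance $F(x-x')$. We choose units with $L=1$, take $0<\kappa\le1$, and assume the matrix inequality

$$
0\le\hat F(k)\le F_0\,|k|^2e^{-|k|}P(k). \tag{2.3}
$$

The exponential expresses the analyticity of the forcing. The factor $|k|^2$ is automatic for a rapidly decaying divergence-free covariance. The anisotropy and the helicity are arbitrary. By Eq. (2.3), $F$ is square integrable, and it is bounded and holomorphic for $|\mathrm{Im}\,x|\le1/2$.

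We denote the bilinear $L^2$ pairing by $(\cdot,\cdot)$ and the $L^2$ norm by $\|\cdot\|$. For a real vector field $\varphi$, consider the stationary moments and their sectors,

$$
S_n(\varphi)=\lim_{m\to0}\langle(v,\varphi)^n\rangle,\qquad
S_n^{(\ell)}(\varphi)=(2\ell+1)\int_{SO(3)}dO\,\chi_\ell(O)\,S_n(O\varphi). \tag{2.4}
$$

Here $\chi_\ell$ is the character, $dO$ is the normalized Haar measure, and $O\varphi$ is the rotated field. Odd moments vanish, so we put $n=2N$. Mixed moments follow by polarization.

**Main result.** *Let $0<\xi<2$ and let $n$ be even. There are constants $c_n=c_n(\xi)>0$ and $A_n=A_n(\xi,F_0)$ with the following property. For every $0<\kappa\le1$, every $r\le e^{-6}$, and every real $\varphi\in L^2$ supported in $|x|\le r$, the limit in Eq. (2.4) exists, and*

$$
|S_n^{(\ell)}(\varphi)|\le A_n\,r^{c_n\ell}\,\|\varphi\|^n\qquad\text{for all }\ell\ge0. \tag{2.5}
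$$

Below, $\nu=\xi/2$. The notation $X\lesssim Y$ means $X\le CY$, with $C$ depending only on $\xi$ and $n$, and also on $F_0$ when the forcing is involved.

### B. Equations for the $n$th-order correlation function

For $m>0$, expand $w\,dt=\sum_a\sigma_a(x)\,dW_a$ in divergence-free modes with independent Brownian motions $W_a$. The operators $B_a=P\sigma_a\cdot\nabla$ are antisymmetric on divergence-free fields. The unforced equation is

$$
d\varphi_t=\Big(\kappa\nabla^2+\tfrac12\sum_aB_a^2\Big)\varphi_t\,dt-\sum_aB_a\varphi_t\,dW_a,\qquad \varphi_0=P\varphi. \tag{2.6}
$$

It is coercive in $H^1$, so it has a unique solution by the standard variational theory [15]. The norm $\|\varphi_t\|$ is nonincreasing in every realization.

We use the usual representation of the steady state reached from zero initial data. Given $w$, the variable $(v,\varphi)$ is a Gaussian integral of the past forcing against the solution of the adjoint equation. Since the law of $w$ is invariant under $w(t)\to-w(-t)$, that solution has the law of $\varphi_t$. Hence

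$$
\langle(v,\varphi)^n\rangle=(n-1)!!\,\langle V^N\rangle,\qquad V=\int_0^\infty(\varphi_t,F\varphi_t)\,dt, \tag{2.7}
$$

where $F$ acts by convolution.

We next remove the sweeping by replacing $\sigma_a(x)$ with $\sigma_a(x)-\sigma_a(0)$. This does not change the law of $V$. Indeed, let $\varphi_t$ solve the new equation and put $X_t=\sum_a\sigma_a(0)W_a(t)$. By Itô's formula, $\varphi_t(x-X_t)$ solves the old equation with velocity $\sum_a\sigma_a(x-X_t)\,dW_a$. By homogeneity this velocity has the original law. The only additional Itô term contains $\sum_a\sigma_a(0)\cdot\nabla\sigma_a(x)$, which vanishes by incompressibility. Finally, $V$ is insensitive to translations of $\varphi_t$. From now on we work in this frame, so that $\sigma_a(0)=0$.

Itô's formula also shows that $\langle\varphi_t^{\otimes n}\rangle$ evolves by the self-adjoint semigroup with quadratic form

$$
\mathcal M(\Psi)=\mathcal E(\Psi)+\kappa\|\nabla\Psi\|^2,\qquad
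\mathcal E(\Psi)=\frac12\int_{|q|>m}\frac{dq}{|q|^{3+\xi}}\sum_{e}\Big\|\sum_{i=1}^nP_i(e^{iq\cdot x_i}-1)\,e\cdot\nabla_i\Psi\Big\|^2. \tag{2.8}
$$

Here $e$ runs over an orthonormal pair perpendicular to $q$. The tensor $\Psi(x_1,\dots,x_n)$ lies in $H^1$ and is divergence free in each variable. We write $\mathcal M(\Psi,\Psi')$ for the associated bilinear form.

To work with square-integrable correlation functions, we introduce two auxiliary cutoffs. Let $1_R$ be the indicator of $|x|<R$, let $0<\alpha\le1$, and set

$$
V_{\alpha,R}=\int_0^\infty e^{-2\alpha t}(1_R\varphi_t,F\,1_R\varphi_t)\,dt,\qquad R=\alpha^{-4N-1-4/(2-\xi)}. \tag{2.9}
$$

Appendix A proves that, for $\|\varphi\|=1$ with support in the unit ball and for $m\le m_0(\xi)$,

$$
\big|\langle V^N\rangle-\langle V_{\alpha,R}^N\rangle\big|\lesssim\alpha^{1/4}+m^{1-\nu}. \tag{2.10}
$$

Write $V_{\alpha,R}^N$ as a time-ordered integral and apply the Markov property at the earliest time. This gives $(n-1)!!\langle V_{\alpha,R}^N\rangle=(C_n,\varphi^{\otimes n})$. Here $C_0=1$, and $C_n$ is the unique solution in the form domain of

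$$
n\alpha\,(C_n,\Psi)+\mathcal M(C_n,\Psi)=\sum_{i<j}\big(F_R(x_i,x_j)\,C_{n-2},\Psi\big)\quad\text{for all }\Psi. \tag{2.11}
$$

In this equation $F_R(x,x')=1_R(x)F(x-x')1_R(x')$, and $C_{n-2}$ depends on the remaining variables.

The forms (2.8) increase as $m\downarrow0$. Their supremum is the form with $m=0$, on the domain $\mathcal V$ of divergence-free $H^1$ tensors with $\mathcal E(\Psi)<\infty$. This domain is dense, since it contains the divergence-free Schwartz tensors. For an increasing family of closed nonnegative forms with densely defined supremum, the supremum is closed and the resolvents converge strongly [16]. Thus $C_n$ converges in $L^2$ to the solution of Eq. (2.11) with $m=0$.

Since $\alpha$ is arbitrary in Eq. (2.10), the limit in Eq. (2.4) exists. For the same $\varphi$ it satisfies

$$
|S_n(\varphi)-(C_n,\varphi^{\otimes n})|\lesssim\alpha^{1/4}. \tag{2.12}
$$

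Except in Appendix A, we now set $m=0$.

## III. A TOY PROBLEM: TWISTING THE GREEN FUNCTION

Before treating Eq. (2.11), we test the method on the kernel of the Laplacian.

### A. Definition of the twist

Fix an axis, and let $J$ be the real antisymmetric generator of rotations about it. Choose a smooth function $0\le\omega\le1$ supported in $[r,1]$, equal to one on $[er,1/e]$, with $|s\omega'(s)|\lesssim1$. Define

$$
\psi(x)=\int_{|x|}^\infty\omega(s)\,\frac{ds}{s},\qquad O_x=e^{z\psi(x)J},\qquad O_{xy}=O_x^{-1}O_y,\qquad \Phi(x)=O_xx. \tag{3.1}
$$

We have $|\nabla\psi|\le1/|x|$ and $|\nabla\nabla\psi|\lesssim|x|^{-2}$. Outside the unit ball $\psi=0$. For $|x|\le r$ it equals a constant $\tau$, with

$$
\tau\ge\ln(1/r)-2\ge\tfrac23\ln(1/r). \tag{3.2}
$$

For real $z$, the map $\Phi$ is a volume-preserving diffeomorphism. It fixes the large scales and rotates the small ball rigidly by the angle $z\tau$. We shall take $z$ complex, with

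$$
|z|\le\varepsilon\equiv\min(\nu,1-\nu)/100.
$$

### B. The twisted Green function

Put $t=|\ln(|x|/|y|)|$ and $\Theta(x,y)=e^{\varepsilon t}$. Then $O_{xy}=e^{\theta J}$ with $|\theta|\le\varepsilon t$, so $\|O_{xy}\|\le\Theta$. The twisted separation is $d=x-O_{xy}y$. We claim that

$$
\big|\,d\cdot d-|x-y|^2\big|\le3\varepsilon|x-y|^2,\qquad |d|\le2\Theta|x-y|, \tag{3.3}
$$

where $d\cdot d$ involves no complex conjugation.

To see this, note that $d\cdot d-|x-y|^2=-2x\cdot(O_{xy}-1)y$, with $O_{xy}-1=\sin\theta\,J+(1-\cos\theta)J^2$. For the first term we use

$$
|x\cdot Jy|\le|x-y|\min(|x|,|y|),\qquad|\sin\theta|\le\varepsilon(e^t-1).
$$

The product of these bounds is at most $\varepsilon|x-y|^2$. For the second term we use $|1-\cos\theta|\le\varepsilon^2(\cosh t-1)$ and $2|x||y|(\cosh t-1)=(|x|-|y|)^2$. This proves the first inequality. The second follows from

$$
(e^{\varepsilon t}-1)|y|\le\Theta(1-e^{-t})\max(|x|,|y|)\le\Theta|x-y|.
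$$

The twisted Green function $-1/(4\pi\sqrt{d\cdot d})$ is therefore holomorphic in $z$ and comparable to the original one. For $|x|=r$ and $|y|=1$, this means that $G(e^{\theta J}x-y)$ stays bounded for complex $|\theta|\le\varepsilon\tau$. Its Fourier coefficient of order $\mu$ is then $O(e^{-\varepsilon\tau|\mu|})$.

The multipole expansion gives the sharper bound $r^{|\mu|}$. The twist loses a constant factor in the exponent, but it requires no separation of variables and so can be applied to $n$ points at once.

## IV. TWISTING THE LINEAR PRESSURE MODEL

### A. Lower bounds on the advection operator

We regard the modes of the velocity as a single field $\sigma(x)$, whose components take values in a Hilbert space $\mathfrak h$. The form $\mathcal E$ depends only on the covariance of $\sigma$. Besides the Fourier modes of Eq. (2.8), we may therefore use the localized modes

$$
\sigma_{y,b}(x)=[H(x-y)-H(-y)]\times b,\qquad H(x)=c_\xi\,(x\cdot x)^{(\nu-5/2)/2}\,x. \tag{4.1}
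$$

They are labeled by $y\in\mathbb R^3$, with Lebesgue measure, and by $b$ in an orthonormal basis. The Fourier transform of $H$ is a nonzero multiple of $iq|q|^{-5/2-\nu}$. A suitable $c_\xi$ thus reproduces the spectrum in Eq. (2.2).

On divergence-free fields we split $P\sigma\cdot\nabla=\sigma\cdot\nabla+\Pi$. The pressure part has the known representation by increments (see, e.g., Ref. [17]),

$$
\Pi u(x)=-\int dx'\,\mathcal G(x-x')\big[\sigma(x')-\sigma(x),\,u(x')-u(x)\big]. \tag{4.2}
$$

Here $\mathcal G[a,b]=\nabla(a\cdot\nabla)(b\cdot\nabla)G$. The formula holds because subtracting constants from the divergence-free fields $\sigma$ and $u$ does not change $\partial_\mu\partial_\rho(\sigma^\mu u^\rho)$. For smooth compactly supported $u$ the integral converges absolutely in $\mathfrak h$. The bound (4.9) below, at $z=0$, extends it to $H^1$. Consequently

$$
\mathcal E(\Psi)=\tfrac12\Big\|\sum_i\sigma(x_i)\cdot\nabla_i\Psi+\sum_i\Pi_i\Psi\Big\|^2. \tag{4.3}
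$$

The terms in this sum can cancel when points approach each other. Two estimates, proved in Appendix B, control the cancellations. The first is

$$
\||\nabla|^{1-\nu}\Psi\|^2\lesssim\mathcal E(\Psi),\qquad\Psi\in\mathcal V. \tag{4.4}
$$

The second concerns any complex $\mathfrak h$-valued vector field $s$ with $s(0)=0$ and $\|s(x)-s(x')\|_{\mathfrak h}\le K|x-x'|^\nu$. For distinct nonzero points $x_i$ and arbitrary $p_i\in\mathbb C^3$,

$$
\Big\|\sum_is(x_i)\cdot p_i\Big\|_{\mathfrak h}\lesssim K\,\Big\|\sum_i\sigma(x_i)\cdot p_i\Big\|_{\mathfrak h}. \tag{4.5}
$$

### B. Form of the twisted operator

Take $z$ real at first. The Jacobian matrix of $\Phi$ is $O_xY(x)$, where

$$
Y=1+z\,(Jx)(\nabla\psi)^T,\qquad Y^{-1}=1-z\,(Jx)(\nabla\psi)^T.
$$

Define the unitary operator $T$ by $(Tu)(\Phi(x))=O_xu(x)$. Then $U_z=TY$ is the push-forward by $\Phi$. It preserves incompressibility and $H^1$, and $U_z^{-1}=U_{-z}$. On tensors, $T$, $Y$ and $U_z$ will act in all variables.

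We also twist the labels of the modes, $(y,b)\to(\Phi(y),O_yb)$, which is unitary on $\mathfrak h$. The velocity seen in the twisted coordinates is

$$
\sigma^z_{y,b}(x)=O_x^{-1}\sigma_{\Phi(y),O_yb}(\Phi(x))=\big[H(x-O_{xy}y)-H(-O_{xy}y)\big]\times O_{xy}b. \tag{4.6}
$$

#### 1. The differential part

Put $s^z=Y^{-1}\sigma^z$. With the labels twisted as above, the chain rule gives

$$
T^{-1}(\sigma\cdot\nabla)U_zu=Y\,s^z\cdot\nabla u+\Gamma u,\qquad\Gamma=s^z\cdot\nabla Y+z(s^z\cdot\nabla\psi)JY. \tag{4.7}
$$

Similarly, the gradient of $U_zu$, pulled back and rotated in both indices, is

$$
\nabla_zu=\big[\nabla(Yu)+z(JYu)(\nabla\psi)^T\big]Y^{-1}.
$$

It satisfies $|\nabla_zu|\lesssim|\nabla u|+|u|/|x|$.

#### 2. The integral part

Changing variables in Eq. (4.2), we obtain

$$
\Pi^zu(x)\equiv T^{-1}\Pi U_zu(x)=-\int dx'\,\mathcal G(x-O_{xx'}x')\,[\delta\sigma,\delta u], \tag{4.8}
$$

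where

$$
\delta\sigma=O_{xx'}\sigma^z(x')-\sigma^z(x),\qquad \delta u=O_{xx'}Y(x')u(x')-Y(x)u(x).
$$

By Eq. (3.3), all these expressions make sense for complex $|z|\le\varepsilon$. Appendix C proves that they are holomorphic in $z$ and that, uniformly in $z$ and $r$,

$$
s^z(0)=0,\qquad\|s^z(x)-s^z(x')\|_{\mathfrak h}\lesssim|x-x'|^\nu,\qquad\|\Pi^zu\|\lesssim\||\nabla|^{1-\nu}u\|. \tag{4.9}
$$

We shall also use the Hardy inequality $\||x|^{-\beta}u\|\lesssim\||\nabla|^\beta u\|$, valid in $\mathbb R^3$ for $0<\beta<3/2$.

#### 3. Inverting the twisted operator

The twisted version of the sum in Eq. (4.3) is

$$
\mathcal B_z\Psi=Y^{\otimes n}\sum_is^z(x_i)\cdot\nabla_i\Psi+\sum_i\Big(\prod_{j\ne i}Y_j\Big)(\Gamma_i+\Pi_i^z)\Psi. \tag{4.10}
$$

We bound its terms in turn. Since $\|\Gamma(x)\|_{\mathfrak h}\lesssim|x|^{\nu-1}$, Hardy's inequality and Eq. (4.9) bound the second sum by $\||\nabla|^{1-\nu}\Psi\|$. By Eq. (4.4), this is $\lesssim\mathcal E(\Psi)^{1/2}$. Taking $z=0$ and using Eq. (4.3), we deduce

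$$
\Big\|\sum_i\sigma(x_i)\cdot\nabla_i\Psi\Big\|\lesssim\mathcal E(\Psi)^{1/2}.
$$

Now apply Eq. (4.5) pointwise to each tensor component, with $s=s^z$ and $p_i=\nabla_i\Psi$. It bounds the first sum in Eq. (4.10) as well. Altogether,

$$
\|\mathcal B_z\Psi\|^2\lesssim\mathcal E(\Psi),\qquad\|\nabla_z\Psi\|\lesssim\|\nabla\Psi\|,\qquad\|Y^{\otimes n}\Psi\|\lesssim\|\Psi\|. \tag{4.11}
$$

In particular, $U_z$ maps $\mathcal V$ onto itself for real $z$.

Give $\mathcal V$ the norm $(n\alpha\|\Psi\|^2+\mathcal M(\Psi))^{1/2}$, and define the bilinear form

$$
\mathcal Q_z(\Psi,\Psi')=n\alpha\,(Y^{\otimes n}\Psi,Y^{\otimes n}\Psi')+\tfrac12(\mathcal B_z\Psi,\mathcal B_z\Psi')+\kappa(\nabla_z\Psi,\nabla_z\Psi').
$$

For real $z$ it equals $\mathcal Q_0(U_z\Psi,U_z\Psi')$. For $|z|<\varepsilon$ it defines a holomorphic family of operators from $\mathcal V$ to its dual. By Eq. (4.11), their norms are bounded in terms of $n$ and $\xi$ alone.

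The operator $\mathcal Q_0$ is an isometric isomorphism. The Schwarz lemma therefore gives a number $\varepsilon_n=\varepsilon_n(\xi)\in(0,\varepsilon)$ such that

$$
\|\mathcal Q_z-\mathcal Q_0\|\le\tfrac12,\qquad\|\mathcal Q_z^{-1}\|\le2\qquad\text{for }|z|\le\varepsilon_n. \tag{4.12}
$$

We choose $\varepsilon_n$ nonincreasing in $n$. It is independent of $r$, $\alpha$ and $\kappa$, which is the essential point of the proof.

### C. The SO(3) decomposition

For real $z$, put $C_n^z=U_z^{-1}C_n$. Equation (2.11) becomes

$$
\mathcal Q_z(C_n^z,\Psi)=\sum_{i<j}\big(F_R^z(x_i,x_j)\,Y^{\otimes(n-2)}C_{n-2}^z,\;Y^{\otimes n}\Psi\big), \tag{4.13}
$$

where

$$
F_R^z(x,x')=1_R(x)1_R(x')\,O_x^{-1}F(\Phi(x)-\Phi(x'))\,O_{x'}.
$$

For complex $z$ and $|x|\le1$, we have $\|O_x^{\pm1}\|\le|x|^{-\varepsilon}$ and $|\Phi(x)-x|\le|x|^{1-\varepsilon}-|x|\le\varepsilon$. The argument of $F$ thus stays in its strip of analyticity. It follows that $F_R^z$ is holomorphic in $L^2$, with $\|F_R^z\|\lesssim R^3$.

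By Eq. (4.12) and induction on $n$, the solution $C_n^z$ extends holomorphically to $|z|\le\varepsilon_n$, and

$$
\|C_n^z\|\lesssim(R^3/\alpha)^N. \tag{4.14}
$$

Let $\Xi$ be the restriction of $C_n$ to the region where all $|x_i|\le r$. There, for real $z$, the tensor $C_n^z$ is simply $\Xi$ rotated by the angle $-z\tau$. The component $\Xi_\mu$ with angular momentum $\mu$ about the axis is multiplied by $e^{i\mu z\tau}$. By the identity theorem, this remains true for complex $z$. Taking $z=\pm i\varepsilon_n$ and using Eq. (3.2), we find

$$
\|\Xi_\mu\|\lesssim(R^3/\alpha)^N\,r^{2\varepsilon_n|\mu|/3}. \tag{4.15}
$$

This holds for every axis. Within the sector $\ell$, the projector on $\mu=\ell$, averaged over axes, is $1/(2\ell+1)$ times the identity, by Schur's lemma. Hence the part of $\Xi$ in this sector obeys

$$
\|\Xi^{(\ell)}\|\lesssim\sqrt{2\ell+1}\,(R^3/\alpha)^N\,r^{2\varepsilon_n\ell/3}. \tag{4.16}
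$$

### D. Results

It remains to choose $\alpha$. By Eq. (2.9), $(R^3/\alpha)^N=\alpha^{-A}$, with

$$
A=N\Big(12N+4+\frac{12}{2-\xi}\Big).
$$

Let $\|\varphi\|=1$. Equation (2.12) holds for every rotation of $\varphi$, and $\int|\chi_\ell|\,dO\le1$. Combining it with Eq. (4.16) gives

$$
|S_n^{(\ell)}(\varphi)|\lesssim(2\ell+1)\big(\alpha^{1/4}+\alpha^{-A}r^{2\varepsilon_n\ell/3}\big).
$$

Take $\alpha^{A+1/4}=r^{2\varepsilon_n\ell/3}$, and set

$$
c_n=\frac{\varepsilon_n}{3(4A+1)}.
$$

The bound becomes $(2\ell+1)r^{2c_n\ell}$. Since $r\le e^{-6}$, the factor $(2\ell+1)r^{c_n\ell}$ is bounded uniformly in $\ell$. This proves Eq. (2.5).

We draw three consequences.

*Structure functions.* Smooth $v$ with a fixed radial bump scaled to radius $\beta r$, where $\beta\le1/2$. Take any component of its increment across a separation $r$. This is $(v,\varphi)$ with $\|\varphi\|^2\lesssim(\beta r)^{-3}$, so

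$$
|S_n^{(\ell)}(r)|\lesssim\beta^{-3n/2}\,r^{c_n\ell-3n/2}. \tag{4.17}
$$

For fixed $\beta$, define $\zeta_n^{(\ell)}$ as the supremum of the $\zeta$ for which this sector is $O(r^\zeta)$ uniformly in $\kappa$. Then

$$
\boxed{\;\zeta_n^{(\ell)}\ge c_n\ell-\tfrac32n\qquad\text{for all even }n\text{ and all }0<\xi<2.\;} \tag{4.18}
$$

Whenever a sector has a leading power law in the inviscid limit, its exponent obeys this inequality. All tensor structures and both parities are included.

*Truncation of the SO(3) expansion.* The constant $A_n$ is independent of $\ell$. The sum of all sectors with $\ell\ge\ell_0$ is therefore $\lesssim r^{c_n\ell_0}\|\varphi\|^n$. The expansion converges geometrically, uniformly in the viscosity.

*Second order without smoothing.* Fix $3<s<5-\xi$. Equation (A3) below gives $\langle|v(x)-v(x')|^2\rangle\lesssim|x-x'|^{s-3}$, uniformly in $m$ and $\kappa$. Smoothing thus changes the second-order structure function by $O((\beta r)^{(s-3)/2})$. Choosing $\beta=\frac12r^{c_2\ell/6}$ in Eq. (4.17) shows that the unsmoothed exponents also grow at least linearly in $\ell$. The conclusion of Ref. [3] thus holds for the full forced solution, with no assumption about which zero modes it contains.

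## V. SUMMARY AND CONCLUSIONS

We asked whether the pressure makes the anisotropic exponents saturate at orders where the zero-mode equations cannot be solved. In the linear pressure model it does not, at any order or roughness. A small complex rotation per unit of logarithmic scale changes the velocity covariance and the pressure kernel only slightly. Over the inertial range these rotations add up to an imaginary angle proportional to $\ln(L/r)$, and this forces the sector $\ell$ to decay like $(r/L)^{c_n\ell}$.

The result is a lower bound on the exponents. The second-order calculations [3,4] indicate that linear growth is the true behavior there. Our slope $c_n$ is far from optimal, however, and we have not shown that it stays positive as $n\to\infty$. For $n>2$ the statement concerns increments smoothed over an arbitrarily small fixed fraction of $r$. It does not assert that moments of point increments remain finite as $\kappa\to0$. Finally, the proof uses the closed equations for the correlation functions, so it leaves the Navier-Stokes problem open.

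## APPENDIX A: REMOVAL OF THE CUTOFFS

Here $m>0$, and we prove Eq. (2.10). Let $V_\alpha$ denote the integral (2.9) without the indicators.

### 1. Long times

Let $h(|k|)\ge0$ be a bounded Fourier multiplier. The quantity $(\varphi_t,h\varphi_t)$ has the same law in both frames. Itô's formula in the original frame gives

$$
\frac{d}{dt}\langle(\varphi_t,h\varphi_t)\rangle\le\langle(\varphi_t,(\mathcal Lh)\varphi_t)\rangle,
$$

$$
\mathcal Lh(k)=\int_{|k-p|>m}dp\,\frac{|k\times p|^2}{|k-p|^{5+\xi}}\,\frac{1+\cos^2\vartheta}{2}\,[h(p)-h(k)].
$$

Here $\vartheta$ is the angle between $k$ and $p$. The angular factor is the average of $|P(p)\hat\varphi_t(k)|^2/|\hat\varphi_t(k)|^2$ over rotations of $p$ about $k$.

We test with power laws, as was done for the scalar in Ref. [18]. For $0<s<5-\xi$, put $h_\eta=\max(\eta,|k|)^{-s}$. We claim that there are $c,m_0>0$, depending on $s$ and $\xi$, such that

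$$
\mathcal Lh_\eta\le-c\,|k|^2\max(\eta,|k|)^{-\xi-s}\qquad\text{if }m\le m_0\eta. \tag{A1}
$$

For $|k|<\eta$ the integrand is nonpositive, and the region $|p|>2\eta$ gives the claim.

For $|k|\ge\eta$ we have $\mathcal Lh_\eta\le\mathcal L|k|^{-s}$. Rescale to $|k|=1$, so that the cutoff becomes $m'\le m_0$. Write $|p|=e^u$, $\Delta=2\cosh u-2\cos\vartheta$ and $b=(5-\xi)/2$. The radial integrand is a nonnegative angular factor times

$$
\Delta^{-(5+\xi)/2}\big(e^{(b-s)u}-e^{bu}\big)\,du.
$$

Replace the domain $e^u\Delta>m'^2$ by $\Delta>m'^2$. The two domains differ by a volume $O(m'^4)$, on which the full integrand is $O(m'^{-2-\xi})$. The error is thus $O(m'^{2-\xi})$. The new domain is symmetric in $u$, so the bracket may be replaced by $\cosh((b-s)u)-\cosh(bu)$. This is negative for $u\ne0$, because $|b-s|<b$. Equation (A1) follows for small $m_0$.

Integrating in time, we get

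$$
\langle(\varphi_t,h_\eta\varphi_t)\rangle+c\int_0^t dt'\,\big\langle(\varphi_{t'},|k|^2\max(\eta,|k|)^{-\xi-s}\varphi_{t'})\big\rangle\le(\varphi,h_\eta\varphi). \tag{A2}
$$

With $\eta=1$, Eq. (2.3) gives, for any $\varphi\in L^2$,

$$
\langle V\rangle\lesssim(\varphi,\max(1,|k|)^{-s}\varphi)\le\|\varphi\|^2. \tag{A3}
$$

Time ordering, the Markov property and $\|\varphi_t\|\le\|\varphi\|$ then yield $\langle V^j\rangle\le j!\,C^j\|\varphi\|^{2j}$ for all $j$. This is Khas'minskii's argument [19].

Now let $\|\varphi\|=1$, with support in the unit ball, so that $\hat\varphi$ is bounded. Take $s=2-\xi$ and $\eta=m/m_0$. The right side of Eq. (A2) is then $\lesssim1$. Its first term bounds the mean energy in $|k|\le\eta$ by $C\eta^{2-\xi}$. Its second term bounds the time integral of the mean energy in $|k|>\eta$ by $C$. Since the total energy is nonincreasing,

$$
\langle\|\varphi_t\|^2\rangle\lesssim t^{-1}+m^{2-\xi}.
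$$

Split the integral for $V-V_\alpha$ at $t=\alpha^{-1/2}$, and apply Eq. (A3) to both parts. This gives $\langle V-V_\alpha\rangle\lesssim\alpha^{1/2}+m^{2-\xi}$. Hence

$$
\langle V^N-V_\alpha^N\rangle\le N\langle V^{2N-1}\rangle^{1/2}\langle V-V_\alpha\rangle^{1/2}\lesssim\alpha^{1/4}+m^{1-\nu}. \tag{A4}
$$

### 2. Large distances

We use the following consequence of the theory of $A_2$ weights [20]. Let $W$ be a positive radial weight with $|d\ln W/d\ln|x||\le1$. Then $\|W\,\nabla\nabla\nabla^{-2}u\|\le C\|Wu\|$, with an absolute constant. Indeed, such weights $W^2$ satisfy the $A_2$ condition uniformly in $\mathbb R^3$.

For $1\le\Lambda<K$, put $\varrho=\max(\Lambda,|x|)$, $g=\min(\varrho,K)$ and $D=Pg^2$. For divergence-free $u\in H^1$ we have

$$
Du=g^2u-\nabla\nabla^{-2}(\nabla g^2\cdot u),\qquad B_au=\sigma_a\cdot\nabla u-\nabla\pi_a,
$$

where $\pi_a=\nabla^{-2}\partial_\mu\partial_\rho(\sigma_a^\mu u^\rho)$. Therefore $[D,B_a]=PZ_a$, with

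$$
Z_au=-(\sigma_a\cdot\nabla g^2)u+\pi_a\nabla g^2+\sigma_a\cdot\nabla\,\nabla\nabla^{-2}(\nabla g^2\cdot u).
$$

We have $\sum_a|\sigma_a(x)|^2\lesssim|x|^{2\nu}$, uniformly in $m$. Also $|\nabla g|\le1$, and $g=\varrho$ wherever $\nabla g\ne0$. Estimate the first term of $Z_a$ directly, the second with $W=(g/\varrho)^\nu$, and the third with $W=\varrho^\nu/g$. The result is

$$
\sum_a\|g^{-1}Z_au\|^2\lesssim\|g^\nu u\|^2\le\Lambda^{\xi-2}\|gu\|^2. \tag{A5}
$$

The tensor $\Psi=\int_0^\infty e^{-2\alpha t}\langle\varphi_t\otimes\varphi_t\rangle\,dt$ satisfies

$$
2\alpha(\Psi,\Psi')+\mathcal M(\Psi,\Psi')=(P\varphi\otimes P\varphi,\Psi').
$$

Choose $\Psi'=(D\otimes D)\Psi$. Write $\bar g=g(x)g(x')$ and $\mathbf B_a=B_a\otimes1+1\otimes B_a$. The advection term equals

$$
\tfrac12\sum_a\Big[\|\bar g\,\mathbf B_a\Psi\|^2-\big(\mathbf B_a\Psi,(Z_a\otimes g^2+g^2\otimes Z_a)\Psi\big)\Big].
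$$

By Eq. (A5) and completion of the square, it is at least $-C\Lambda^{\xi-2}\|\bar g\Psi\|^2$. The viscous term is at least $-\||\nabla\bar g|\Psi\|^2\ge-2\Lambda^{-2}\|\bar g\Psi\|^2$.

Take $\Lambda$ to be a sufficiently large multiple of $\alpha^{-1/(2-\xi)}$. Both terms are then absorbed, and

$$
\alpha\|\bar g\Psi\|\le\|gP\varphi\|^2\lesssim\Lambda^2.
$$

Letting $K\to\infty$ gives $\|\,|x||x'|\Psi\|\lesssim\Lambda^2/\alpha$.

Since $F\in L^2$, the kernel $F(x-x')/(|x||x'|)$, restricted to $|x|,|x'|>R$, has norm $\lesssim R^{-1/2}$. Pairing it with $|x||x'|\Psi$, we obtain

$$
\int_0^\infty e^{-2\alpha t}\big\langle\|F^{1/2}(1-1_R)\varphi_t\|^2\big\rangle\,dt\lesssim\Lambda^2\alpha^{-1}R^{-1/2}.
$$

The Cauchy-Schwarz inequality gives $\langle|V_\alpha-V_{\alpha,R}|\rangle\lesssim\alpha^{-1}\Lambda R^{-1/4}$. Both variables are at most $C/\alpha$, so

$$
|\langle V_\alpha^N\rangle-\langle V_{\alpha,R}^N\rangle|\lesssim\alpha^{-N}\Lambda R^{-1/4}\lesssim\alpha^{1/4}.
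$$

The last step uses the value of $R$ in Eq. (2.9). Together with Eq. (A4), this proves Eq. (2.10).

## APPENDIX B: PROOF OF THE LOWER BOUNDS

### 1. Equation (4.4)

Write $k=(k_1,\dots,k_n)$, and let $q^{(j)}$ have $q$ in slot $j$ and zeros elsewhere. Up to a factor $i$, the sum inside the norm in Eq. (2.8) has Fourier transform

$$
\sum_j(e\cdot k_j)\big[P_j(k_j)\hat\Psi(k-q^{(j)})-\hat\Psi(k)\big].
$$

Fix $i$ and a large number $Q$. For a lower bound, we keep only $k=k'+q^{(i)}$ with $|k'|<|q|/Q$. Note that $e\cdot k_j=e\cdot k'_j$ for all $j$.

The main term is $(e\cdot k_i')P_i(k_i'+q)\hat\Psi(k')$. In it, $P_i(k'_i+q)$ differs from $P_i(q)$ by $O(1/Q)$. The average over $\hat q$ of $|P(q)k_i'|^2|P_i(q)\hat\Psi|^2$ is at least $(\frac23-\frac13)|k_i'|^2|\hat\Psi|^2$. Integration over $|q|>Q|k'|$ shows that the squared main term contributes at least

$$
c\,Q^{-\xi}\int dk'\,|k_i'|^2|k'|^{-\xi}|\hat\Psi(k')|^2.
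$$

Each of the other $2n-1$ terms is at most $|k'||\hat\Psi(k'')|$. Here $k''$ is either $k'+q^{(i)}$ or $k'+q^{(i)}-q^{(j)}$ with $j\ne i$. In both cases $|k''|$ is comparable to $|q|$, and $|q-k_i''|\lesssim|k''|/Q$. At fixed $k''$, the vector $q$ thus ranges over a volume $\lesssim(|k''|/Q)^3$, while $|k'|^2\lesssim(|k''|/Q)^2$. The squares of these terms contribute at most $CQ^{-5}\||\nabla|^{1-\nu}\Psi\|^2$, which is finite because $\Psi\in H^1$.

Using $|a+b|^2\ge\frac12|a|^2-|b|^2$ and summing over $i$, we obtain

$$
n\,\mathcal E(\Psi)\ge(c'Q^{-\xi}-C'Q^{-5})\,\||\nabla|^{1-\nu}\Psi\|^2.
$$

A large enough $Q$ proves Eq. (4.4).

### 2. Equation (4.5)

Take a minimal spanning tree on the points $0,x_1,\dots,x_n$. Removing an edge $E$, of length $|E|$, splits them into two groups at mutual distance $|E|$. Let $p_E$ be the sum of the $p_i$ over the group that does not contain $0$. Writing each $s(x_i)$ as a sum of increments along the tree gives

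$$
\Big\|\sum_is(x_i)\cdot p_i\Big\|_{\mathfrak h}\le K\sum_E|E|^\nu|p_E|. \tag{B1}
$$

Fix an edge and a real unit vector $b$, and rescale so that $|E|=1$. Let $\Omega$ be the union of the balls of radius $1/3$ around the points of that group. Choose a cutoff $\chi$ supported in $\Omega$, equal to one near these points, with derivatives bounded in terms of $n$. In each connected component of $\Omega$ pick a point $x_*$, and there set

$$
u=\tfrac12\nabla\times[\chi\;b\times(x-x_*)].
$$

This field is smooth and divergence free. It equals $b$ on the chosen group and vanishes on the other. The components of $\Omega$ have diameter at most $n$, so its Sobolev norms are bounded in terms of $n$. In the original units, $\||\nabla|^{3/2+\nu}u\|\lesssim|E|^{-\nu}$.

By Fourier inversion, $u(x)-u(0)$ is the pairing of $\sigma(x)$ with an element of $\mathfrak h$, whose norm is a constant times $\||\nabla|^{3/2+\nu}u\|$. Hence

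$$
|b\cdot p_E|=\Big|\sum_iu(x_i)\cdot p_i\Big|\lesssim|E|^{-\nu}\Big\|\sum_i\sigma(x_i)\cdot p_i\Big\|_{\mathfrak h}.
$$

Inserting this into Eq. (B1) proves Eq. (4.5).

## APPENDIX C: THE TWISTED VELOCITY AND PRESSURE

We prove Eq. (4.9) for $|z|\le\varepsilon$. By Eq. (3.3), for $d=x-O_{xy}y$ and $\Theta=\Theta(x,y)$,

$$
|H(d)|\lesssim\Theta|x-y|^{\nu-3/2},\qquad|\nabla H(d)|\lesssim\Theta^2|x-y|^{\nu-5/2},\qquad|\mathcal G(d)|\lesssim\Theta^3|x-y|^{-4}. \tag{C1}
$$

All powers of $d\cdot d$ are taken on the principal branch. The integrands below are holomorphic in $z$ and have majorants independent of $z$. Holomorphy of the resulting fields and operators therefore follows from the same estimates.

### 1. The velocity at one point

For $|y|\le8|x|$, Eqs. (4.6) and (C1) give

$$
|\sigma^z_{y,b}(x)|\lesssim\Theta^2\big(|x-y|^{\nu-3/2}+|y|^{\nu-3/2}\big).
$$

For $|y|>8|x|$, the vectors $tx-O_{xy}y$ with $0\le t\le1$ have squares with real part at least $|y|^2/2$. Integrating $\nabla H$ along this segment gives

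$$
|\sigma^z_{y,b}(x)|\lesssim\Theta^3|x||y|^{\nu-5/2}.
$$

Since $4\varepsilon<2\nu$ and $6\varepsilon<2-2\nu$, both bounds are square integrable in $y$. By scaling,

$$
\|\sigma^z(x)\|_{\mathfrak h}\lesssim|x|^\nu. \tag{C2}
$$

### 2. The velocity at two nearby points

Let $\rho=|x-x'|\le|x|/4$, $\lambda=|x-y|$ and $x_t=x+t(x'-x)$. The terms $H(-O_{xy}y)$ cancel in $\delta\sigma$, leaving

$$
\delta\sigma_{y,b}=[H(d_1)-H(d_0)]\times O_{xy}b,\qquad d_t=O_{xx_t}(x_t-O_{x_ty}y).
$$

The matrices $O_{xx_t}$ are bounded, and $\partial_td_t=O_{xx_t}Y(x_t)(x'-x)$ is $O(\rho)$. Equation (C1) now yields

$$
|\delta\sigma_{y,b}|\lesssim
\begin{cases}
\lambda^{\nu-3/2}+|x'-y|^{\nu-3/2},&\lambda\le2\rho,\\
\Theta(x,y)^3\,\rho\,\lambda^{\nu-5/2},&\lambda>2\rho.
\end{cases}
$$

Introduce the weight $W=\max(\rho/\lambda,\lambda/\rho)^\gamma$, with $\gamma=50\varepsilon$. We claim that

$$
\int dy\,W\sum_b|\delta\sigma_{y,b}|^2\lesssim\rho^{2\nu}. \tag{C3}
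$$

In the region $\lambda\le|x|/2$ we have $\Theta\lesssim1$, and the claim follows from $\gamma<2\nu$ and $\gamma<2-2\nu$. The remaining region contributes $\lesssim\rho^{2-\gamma}|x|^{2\nu-2+\gamma}\lesssim\rho^{2\nu}$, because $6\varepsilon+\gamma<2-2\nu$.

For such pairs, $O_{xx'}-1$ and $Y^{\pm1}(x')-Y^{\pm1}(x)$ are $O(\rho/|x|)$. Equations (C2) and (C3) thus give the Hölder bound on $s^z$ in Eq. (4.9). For $\rho>|x|/4$ it follows from Eq. (C2) alone.

### 3. The pressure

We split the integral (4.8) at $\rho=|x|/4$.

In the near region, $|\mathcal G|\lesssim\rho^{-4}$ and

$$
|\delta u|\lesssim|u(x')-u(x)|+\rho|u(x)|/|x|.
$$

By Minkowski's inequality and Eq. (C3), the second term contributes $\lesssim|x|^{\nu-1}|u(x)|$ to the $\mathfrak h$ norm. Hardy's inequality controls this.

For the first term, note that $\int dx'\rho^{-3}W^{-1}\le8\pi/\gamma$. The Cauchy-Schwarz inequality gives

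$$
\Big(\int dx'\rho^{-4}|\delta\sigma_{y,b}||u(x')-u(x)|\Big)^2\lesssim\int dx'\rho^{-5}\,W\,|\delta\sigma_{y,b}|^2|u(x')-u(x)|^2.
$$

Sum over $b$ and integrate over $y$, using Eq. (C3), and then integrate over $x$. The result is at most a constant times

$$
\iint dx\,dx'\,\frac{|u(x')-u(x)|^2}{|x-x'|^{5-2\nu}}=\mathrm{const}\times\||\nabla|^{1-\nu}u\|^2.
$$

In the far region, $\rho$ is comparable to $M=\max(|x|,|x'|)$. By Eqs. (C1) and (C2), this region contributes at most a constant times

$$
\int dx'\,\Theta(x,x')^5M^{\nu-4}\big(|u(x)|+|u(x')|\big).
$$

The first term is $\lesssim|x|^{\nu-1}|u(x)|$, since $5\varepsilon<1-\nu$. The second is the kernel $\Theta^5M^{\nu-4}|x'|^{1-\nu}$ applied to $|x'|^{\nu-1}|u(x')|$. This kernel is homogeneous of degree $-3$, and its integrals against $|x|^{-3/2}$ converge in either variable. It is therefore bounded on $L^2$ by the Schur test. Hardy's inequality completes the proof of Eq. (4.9).

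## References

[1] I. Arad, V. S. L'vov, and I. Procaccia, Phys. Rev. E **59**, 6753 (1999).

[2] L. Biferale and I. Procaccia, Phys. Rep. **414**, 43 (2005).

[3] I. Arad and I. Procaccia, Phys. Rev. E **63**, 056302 (2001); arXiv:nlin/0011026.

[4] L. Ts. Adzhemyan, N. V. Antonov, and A. V. Runov, Phys. Rev. E **64**, 046310 (2001); arXiv:nlin/0104012.

[5] H. Arponen, Phys. Rev. E **79**, 056303 (2009); arXiv:0811.0510.

[6] L. Ts. Adzhemyan, N. V. Antonov, A. Mazzino, P. Muratore-Ginanneschi, and A. V. Runov, Europhys. Lett. **55**, 801 (2001).

[7] I. Arad, V. S. L'vov, E. Podivilov, and I. Procaccia, Phys. Rev. E **62**, 4904 (2000).

[8] S. V. Novikov, arXiv:nlin/0603041.

[9] L. Ts. Adzhemyan, N. V. Antonov, P. B. Gol'din, and M. V. Kompaniets, arXiv:1212.3941.

[10] E. Balslev and J. M. Combes, Commun. Math. Phys. **22**, 280 (1971).

[11] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

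[12] V. I. Belinicher and V. S. L'vov, Sov. Phys. JETP **66**, 303 (1987).

[13] V. Hakulinen, Commun. Math. Phys. **235**, 1 (2003); arXiv:math-ph/0210001.

[14] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[15] N. V. Krylov and B. L. Rozovskii, J. Soviet Math. **16**, 1233 (1981).

[16] B. Simon, J. Funct. Anal. **28**, 377 (1978).

[17] P. Constantin, Russian Math. Surveys **69**, 395 (2014).

[18] L. Galeati, F. Grotto, and M. Maurelli, arXiv:2407.16668.

[19] R. Z. Khas'minskii, Theory Probab. Appl. **4**, 309 (1959).

[20] R. R. Coifman and C. Fefferman, Studia Math. **51**, 241 (1974).
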